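\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pa}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Sharp thresholds for common hypercyclicity]{Sharp thresholds for common hypercyclicity and its upper frequent variants in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of operators indexed by $\Lambda\subset\R^d$ whose $n$-th iterates depend on the parameter with ``Lipschitz constant'' $F(n)$. We prove a Costakis--Sambarino criterion under the growth condition $\sum F(n)^{-s}=\infty$, for every non-decreasing $F$ and every $\Lambda$ that can be covered by $O(\rho^{-s})$ balls of radius $\rho$. This includes cubes and all self-similar sets, with $s$ their Hausdorff dimension and with no separation or connectedness assumption. For upper frequent hypercyclicity the condition becomes $\sum n^{-1}F(n)^{-s}=\infty$, and we also treat the weighted densities between these two notions. For products of weighted shifts the conditions are necessary as soon as $\Hm^s(\Lambda)>0$. When $F$ is doubling, we give a criterion for arbitrary compact sets which is exact on a class of Cantor dusts. It shows that Hausdorff dimension alone does not govern existence: the operators $e^xB\times e^yB$ have a common hypercyclic vector over the four-corner Cantor set, but none over a certain compact set of Hausdorff dimension zero.
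\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a separable infinite-dimensional $F$-space. A vector $u$ is \emph{universal} for a sequence of operators $(T_n)$ if $\{T_nu:n\geq0\}$ is dense in $X$, and \emph{hypercyclic} for $T$ if it is universal for $(T^n)$. By Baire's theorem, countably many hypercyclic operators always share a hypercyclic vector. Abakumov and Gordon \cite{AG} showed that the uncountably many multiples $e^xB$, $x>0$, of the backward shift share one too, and Costakis and Sambarino \cite{CS} gave a general criterion for families indexed by an interval. An example of Borichev, reported in \cite{AG}, shows that $e^xB\times e^yB$ has no common hypercyclic vector over a set of positive area. So the size of the parameter set matters.

Let $\Lambda\subset\R^d$, and write $|\cdot|$ for the sup norm. Let $(T_{\lambda,n})_{\lambda\in\Lambda,n\geq0}$ be a \emph{continuous family}: each map $(\lambda,u)\mapsto T_{\lambda,n}u$ is continuous, and $T_{\lambda,0}=Id$. Fix a dense set $\D\subset X$, maps $S_{\lambda,n}:\D\to X$ with $S_{\lambda,0}=Id$, and a non-decreasing function $F:\N\to[1,\infty)$. For $m\neq n$, call $(\lambda,m)$ and $(\mu,n)$ \emph{$D$-compatible} if
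\[
|\lambda-\mu|\leq D\,\frac{F(|m-n|)}{F(\max(m,n))}.
\]
In several dimensions, the Costakis--Sambarino conditions on a compact set $K\subset\Lambda$ ask the following for each $u\in\D$ and for $\lambda,\mu\in K$.
\begin{enumerate}[label=(CS\arabic*)]
\item There are $D>0$ and a summable sequence $(c_k)$ such that $\|T_{\lambda,m}S_{\mu,n}u\|\leq c_{|m-n|}$ for all $D$-compatible pairs with $|m-n|\gg1$.
\item For every $\eps>0$ there is $\tau>0$ such that $\|T_{\lambda,n}S_{\mu,n}u-u\|\leq\eps$ whenever $n\gg1$ and $|\lambda-\mu|\leq\tau/F(n)$.
\end{enumerate}
For powers $F(n)=n^a$, compatibility was introduced by Bayart, Costa and Menet \cite{BCM}. It replaces the comparison $\lambda\leq\mu$ used on the line. They obtained common vectors when $\Lambda$ has homogeneous box dimension less than $1/a$. Costa \cite{Costa} reached the limit case for cubes, H\"older curves and other sets with a connected, ordered system of coverings.

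General functions $F$ were recently studied by Costa, Ernst, Mestiri and Mouze \cite{CEMM}. On an interval, they prove existence when $\sum1/F(n)=\infty$. For products of shifts, they prove non-existence when $\sum F(n)^{-s}<\infty$ and the Hausdorff measure $\Hm^s(\Lambda)$ is positive. They ask for the converse in the plane \cite[Question 8]{CEMM}, and the same question makes sense for fractals.

\begin{question}\label{q1}
Do (CS1), (CS2) and $\sum F(n)^{-s}=\infty$ yield common universal vectors over a cube of dimension $s$? Over a self-similar set of dimension $s$?
\end{question}

Hypercyclicity can be strengthened by asking for many returns. Given a positive sequence $\alpha=(\alpha_n)_{n\geq1}$, put
\[
A_n=\sum_{k\leq n}\alpha_k,\qquad L_n=\frac{A_n}{\alpha_n},\qquad \overline d_\alpha(E)=\limsup_{n\to\infty}\frac1{A_n}\sum_{k\in E,\ k\leq n}\alpha_k ,
\]
and define $\underline d_\alpha$ with a lower limit; see \cite{EEM}. A vector is \emph{$\U_\alpha$-universal} (for iterates, \emph{$\U_\alpha$-hypercyclic}) if its set of return times to each non-empty open set has positive $\overline d_\alpha$. We call $\alpha$ \emph{regular} if $(\alpha_n)$ and $(L_n)$ are non-decreasing. Then $1\leq L_n\leq n$ and $A_{2n}\geq2A_n$. The choice $\alpha_n=2^n$ gives ordinary hypercyclicity, with $L_n<2$. The choice $\alpha_n=1$ gives \emph{upper frequent hypercyclicity}, with $L_n=n$; using the lower density instead defines \emph{frequent hypercyclicity}. Between these lie the regular sequences $\alpha_n=\exp(n^\gamma)$, $0<\gamma<1$, with $L_n\asymp n^{1-\gamma}$.

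Mestiri \cite{Mes} proved a criterion for common upper frequent hypercyclicity on intervals. In higher dimension, \cite{CEMM} gives non-existence results under regularity assumptions on $F$, and leaves existence open \cite[Questions 4, 11 and 13]{CEMM}.

\begin{question}\label{q2}
What is the critical growth of $F$ for common upper frequent hypercyclicity over an $s$-dimensional set? What is it for weighted densities?
\end{question}

The strongest statement one might hope for would use only the Hausdorff measure of $\Lambda$. For $F(n)=n^{1/s}$, the introduction of \cite{BCM} asks whether $\dim_{\Hm}\Lambda\leq s$, or $\dim_{\Hm}\Lambda<s$, is enough. The first condition is not, at least for $s=1$ \cite[Proposition 4.12]{BCM}.

\begin{question}\label{q3}
Does $\sum F(n)^{-s}=\infty$ suffice when $0<\Hm^s(\Lambda)<\infty$? Does it suffice when $\dim_{\Hm}\Lambda<s$?
\end{question}

We answer these three questions. Let $\Nc(K,\rho)$ be the least number of sets of diameter at most $\rho$ needed to cover $K$.

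In Section \ref{s:cov} we prove the covering theorem on which all our existence results rest. In Section \ref{s:ex} we deduce the main criterion, Theorem \ref{t:main}. It gives common $\U_\alpha$-universal vectors, for every non-decreasing $F$, as soon as
\begin{equation}\label{e:threshold}
\Nc(\Lambda,\rho)\lesssim\rho^{-s}\qquad\text{and}\qquad\sum_{n\geq1}\frac1{L_nF(n)^s}=\infty .
\end{equation}
This answers Question \ref{q1} positively. When $F$ is doubling, the theorem also applies to arbitrary compact sets, through a series built from their covering numbers.

In Section \ref{s:non} we prove the matching non-existence result, again with no regularity assumption on $F$. In Section \ref{s:shift} we conclude that, for products of weighted shifts and $\Hm^s(\Lambda)>0$, the series in \eqref{e:threshold} is the exact threshold. This answers Question \ref{q2}. We then show that the series for arbitrary compact sets is exact on homogeneous Cantor dusts in suitable position, and deduce that both parts of Question \ref{q3} have a negative answer. Section \ref{s:end} lists what remains open.

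Throughout, $s>0$ and $F:\N\to[1,\infty)$ is non-decreasing. We call $F$ \emph{doubling} if $F(2n)\lesssim F(n)$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants, and $n\gg1$ means for all large $n$.

\section{Coverings of the parameter set}\label{s:cov}

Near time $n$, compatibility forces a wait of about $k$ steps in order to move a distance $F(k)/F(n)$. Hence the times of size $n$ can serve only part of the parameter set. For each dyadic $n$ we shall cut the set into parts that could be served, and then choose one part for each $n$.

The next lemma makes this choice. It can be read as a connected division of a chore among agents with unequal shares, up to a constant factor. For cakes, exact connected divisions with unequal shares need not exist \cite{SH}. The sorting step in the proof is inspired by Even and Paz \cite{EP}.

\begin{lemma}\label{l:select}
For $1\leq i\leq q$, let $\Pa_i$ be a partition of a non-empty totally ordered set $Z$ into at most $k_i$ intervals. If $\sum_i1/k_i\geq13$, then $Z$ can be covered by choosing one member of each $\Pa_i$.
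\end{lemma}

\begin{proof}
Passing to the common refinement, we may assume that $Z$ is finite. A \emph{cut} of a partition is a pair of consecutive points lying in different members. We argue by induction on $q$, assuming only that the $k_i$ are positive reals and that $\Pa_i$ has fewer than $k_i$ cuts. If some $k_i\leq1$, then $\Pa_i=\{Z\}$ and we are done. This settles $q\leq13$. Otherwise, let $k=k_q>1$ be the smallest of the $k_i$.

For $J\in\Pa_q$, let $Z^-$ and $Z^+$ be the parts of $Z$ to the left and to the right of $J$. For $i<q$, let $a_i$ and $b_i$ be the numbers of cuts of $\Pa_i$ contained in $Z^-$ and in $Z^+$, and put
\[
\delta_i=\delta_i(J)=1-\frac{a_i+b_i}{k_i}\in(0,1].
\]
Every cut meets some $J$, so $\sum_J\delta_i(J)\geq1$. Since $\#\Pa_q\leq2k$ and $\sum_{i<q}1/k_i\geq12$, we can fix $J$ with $\sum_{i<q}\delta_i/k_i\geq6/k$. Set
\[
a_i'=a_i+\frac{\delta_ik_i}4,\qquad b_i'=b_i+\frac{\delta_ik_i}4,\qquad y_i=\frac1{a_i'+b_i'}=\frac1{k_i(1-\delta_i/2)}.
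\]
Then $y_i\leq2/k$ and
\[
\sum_{i<q}y_i\geq\sum_{i<q}\frac{1+\delta_i/2}{k_i}\geq13-\frac1k+\frac3k=13+\frac2k .
\]
Relabel the indices $i<q$ so that $t_i=a_i'y_i\in(0,1)$ is non-decreasing. We have $1/a_i'=y_i/t_i$ and $1/b_i'=y_i/(1-t_i)$. Let $r$ be the least index with $\sum_{i\leq r}1/a_i'\geq13$. Then $\sum_{i<r}y_i\leq13t_r$. Hence $\sum_{r<i<q}y_i\geq13(1-t_r)$, and so $\sum_{r<i<q}1/b_i'\geq13$.

Since $a_i<a_i'$ and $b_i<b_i'$, the induction hypothesis covers $Z^-$ with the indices $i\leq r$ and $Z^+$ with the indices $r<i<q$. The index $q$ covers $J$.
\end{proof}

\begin{notation}
A \emph{covering bound of order $s$} is a non-increasing function $h:(0,1]\to[1,\infty)$ such that $h(\rho/t)\lesssim t^sh(\rho)$ for $\rho\leq1\leq t$. One example is $\rho^{-s}$. Another, of order $d$, is $\Nc(K,\cdot)$ for a non-empty bounded set $K\subset\R^d$. For regular $\alpha$, put
\[
V_h(n)=L_n\,h\Big(\frac1{F(n)}\Big)+\sum_{k=1}^nh\Big(\frac{F(k)}{F(n)}\Big),
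\]
and write $V_K$ when $h=\Nc(K,\cdot)$. The function $V_h$ is non-decreasing and $V_h(n)\geq n$. Given $\kappa\geq1$, an integer $n$ is \emph{$\kappa$-good} if it is a power of two, $n\geq8$ and $F(n)\leq\kappa F(n/4)$.
\end{notation}

\begin{lemma}\label{l:series}
Let $\alpha$ be regular. In each of the following cases there is $\kappa$ such that
\begin{equation}\label{e:S}
\sum_{n\ \kappa\text{-good}}\frac n{V_h(n)}=\infty :
\end{equation}
\begin{enumerate}[(a)]
\item $h(\rho)=\rho^{-s}$ and $\sum_n1/(L_nF(n)^s)=\infty$;
\item $F$ is doubling and $\sum_n1/V_h(n)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (b) is Cauchy's condensation test. Case (a) is a variant of the Abel--Dini theorem. Put $a_m=2^mF(2^m)^{-s}$ and $\pi_m=1/L_{2^m}$, so that $\sum a_m\pi_m=\infty$ by condensation. Take $\kappa=8^{1/s}$ and let $G$ be the set of $m$ such that $2^m$ is $\kappa$-good.

Let $(c_m)$ be either $(a_m)$ or $(a_m\pi_m)$. If $m\geq3$ and $m\notin G$, then $c_m\leq c_{m-2}/2$. Therefore
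\[
\sum_{j\leq m}c_j\leq2(c_0+c_1+c_2)+2\sum_{j\in G,\ j\leq m}c_j .
\]
It follows that $\sum_{m\in G}a_m\pi_m=\infty$, that $\Sigma_m:=1+\sum_{j\in G,\,j\leq m}a_j$ tends to infinity, and that $\sum_{k\leq2^m}F(k)^{-s}\leq\sum_{j\leq m}a_j\lesssim\Sigma_m$. Since $V_h(n)=F(n)^s\big(L_n+\sum_{k\leq n}F(k)^{-s}\big)$, we get
\[
2^m/V_h(2^m)\gtrsim a_m\min(\pi_m,1/\Sigma_m).
\]
If $\pi_m\leq1/\Sigma_m$ for $m\gg1$, we are done. Otherwise there are arbitrarily large $m$ with $\pi_m>1/\Sigma_m$. For such $m$ and any $m_0<m$, monotonicity gives
\[
\sum_{j\in G,\ m_0<j\leq m}a_j\min(\pi_j,1/\Sigma_j)\geq1-\Sigma_{m_0}/\Sigma_m .
\]
So every tail of the series is at least $1$, and the series diverges.
\end{proof}

\begin{theorem}\label{t:cover}
Let $\alpha$ be regular and let $h$ be a covering bound of order $s$ satisfying \eqref{e:S}. Let $D,\tau>0$, and let $K\subset\R^d$ be non-empty with $\Nc(K,\rho)\lesssim h(\rho)$ and $\diam K<D/\kappa$. Then there is $C_1$ with the following property. For all $N,N'\in\N$, there are intervals of integers $J_1<\dots<J_q$ and non-empty sets $K_1,\dots,K_q$ with union $K$ such that, with $n_j=\max J_j$,
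\begin{enumerate}[(i)]
\item $\min J_j\geq N'$, $\#J_j\geq L_{n_j}/8$ and $\diam K_j\leq\tau/F(n_j)$;
\item if $i<j$, $a\in J_i$ and $b\in J_j$, then
\[
b-a\geq N,\qquad\diam(K_i\cup K_j)\leq D\frac{F(b-a)}{F(b)},\qquad j-i\leq C_1F(b-a)^s .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\tau\leq D/\kappa$. Enclose $K$ in a half-open cube $Q$ of side $D/\kappa$, and call \emph{dyadic} the half-open cubes obtained from $Q$ by repeated halving. Order the children of each dyadic cube, and give $Q$ the resulting lexicographic order. Every dyadic cube is then an interval.

Let $M(\rho)$ be the number of dyadic cubes that meet $K$ and have the largest dyadic side not exceeding $\rho$. A set of diameter at most $\sigma$ meets at most $2^d$ dyadic cubes of side $\sigma$. So for each fixed $c>0$ we have $M(c\rho)\lesssim h(\rho)$ on $(0,1]$. In particular, $M(\tau/\Phi)\leq C_0\Phi^s$ for all $\Phi\geq1$, where $C_0$ does not depend on $N$ or $N'$.

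\smallskip
\emph{Step 1: a partition for each $\kappa$-good $n$.} Put $\Phi=F(n)$ and $\ell=\lceil L_n/8\rceil\leq n/8$. Let $Q_1<\dots<Q_M$ be the cubes counted by $M=M(\tau/\Phi)$. For $u<M$, let $\delta_u$ be the side of the smallest dyadic cube containing $Q_u\cup Q_{u+1}$, and let $\pi(u)$ be the largest power of two dividing $u$. Define the waiting time $g_u$ as the least $k\geq1$ such that
\begin{equation}\label{e:wait}
\delta_u\leq DF(k)/\Phi\qquad\text{and}\qquad\pi(u)\leq C_0F(k)^s .
\end{equation}
Both inequalities hold for $k=n$, so $g_u\leq n$.

Fix $1\leq k\leq n$. Since dyadic cubes are intervals, the first inequality fails for at most $M(DF(k)/\Phi)\lesssim h(F(k)/\Phi)$ values of $u$. The second fails for at most
\[
\frac M{C_0F(k)^s}\lesssim\frac{h(1/\Phi)}{F(k)^s}\lesssim h(F(k)/\Phi)
\]
values of $u$. Consequently
\[
\sum_{u<M}g_u\leq M+\sum_{k=1}^n\#\{u:g_u>k\}\lesssim V_h(n).
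\]
Set $t_1=0$ and $t_{u+1}=t_u+\ell+N+g_u$. Then $t_M\lesssim V_h(n)$, with a constant depending on $N$ but not on $n$. Group the cubes $Q_u$ according to the value of $r_u=\lfloor8t_u/n\rfloor$. This partitions $K$ into at most $1+8t_M/n\leq C_NV_h(n)/n$ intervals. Attach to $Q_u$ the interval of times
\[
\frac{3n}4+t_u-\frac{r_un}8+\{1,\dots,\ell\}\subset\Big(\frac{3n}4,n\Big].
\]

Let $u<u'$ belong to the same group, and let $a$ and $b$ be times attached to $Q_u$ and $Q_{u'}$. Then $b-a\geq N+g_w$ for every $u\leq w<u'$. The cubes $Q_u,\dots,Q_{u'}$ lie in a single dyadic cube of side $\max_{u\leq w<u'}\delta_w$. Moreover, some $w$ in this range has $\pi(w)>(u'-u)/2$. So \eqref{e:wait} gives
\begin{equation}\label{e:same}
\diam(Q_u\cup Q_{u'})\leq D\frac{F(b-a)}{F(b)},\qquad u'-u\leq2C_0F(b-a)^s .
\end{equation}

\smallskip
\emph{Step 2: choosing one group for each $n$.} By \eqref{e:S}, there are finitely many $\kappa$-good integers $n\geq\max(2N',4N)$ with $\sum n/(C_NV_h(n))\geq13$. By Lemma \ref{l:select}, we can cover $K$ by choosing one group for each of them. Discard every chosen cube that lies inside a cube chosen for a smaller $n$. The sides do not increase with $n$, so the remaining cubes are pairwise disjoint, and they still cover $K$. List them in the order of their time intervals $J_j$, and let $K_j$ be their traces on $K$.

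Property (i) holds because $F$ and $(L_n)$ are non-decreasing. If $i<j$ come from the same $n$, then (ii) follows from Step 1. Suppose that $j$ comes from $n$ and that $i$ comes from a smaller power of two. Then $b-a>n/4\geq N$, and hence
\[
F(b-a)\geq F(n)/\kappa\geq F(b)/\kappa .
\]
The bound on the diameter now follows from $\diam K<D/\kappa$. Finally, each of the first $j$ cubes contains a different cube counted by $M(\tau/F(n))$. Thus $j\leq C_0F(n)^s\leq C_0\kappa^sF(b-a)^s$, and we may take $C_1=C_0\max(2,\kappa^s)$.
\end{proof}

\section{Existence results}\label{s:ex}

We keep the setting of the introduction and use two variants of (CS1). Each is required for every $u\in\D$, with parameters in a compact set $K$. The first is implied by (CS1).
\begin{enumerate}
\item[(H)] There is $D>0$ such that, for every $\eps>0$, there is $N$ with
\[
\Big\|\sum_{n\in E}T_{\lambda,m}S_{\mu_n,n}u\Big\|\leq\eps
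\]
whenever $m\geq0$, $E$ is a finite set of non-negative integers at distance at least $N$ from $m$, and each $(\mu_n,n)$ is $D$-compatible with $(\lambda,m)$.
\item[(H$'$)] $F$ is unbounded, and there are $D>0$ and $\beta>s$ such that $\|T_{\lambda,m}S_{\mu,n}u\|\lesssim F(|m-n|)^{-\beta}$ for all $D$-compatible pairs with $|m-n|\gg1$.
\end{enumerate}

\begin{theorem}\label{t:main}
Let $(T_{\lambda,n})$ be a continuous family and let $\alpha$ be regular. Suppose that $\Lambda\subset\R^d$ is a countable union of compact sets $K$, each satisfying \textup{(H)}, \textup{(CS2)} and one of the following conditions:
\begin{enumerate}[(a)]
\item $\Nc(K,\rho)\lesssim\rho^{-s}$ and $\sum_n1/(L_nF(n)^s)=\infty$;
\item $F$ is doubling and $\sum_n1/V_K(n)=\infty$.
\end{enumerate}
Then the common $\U_\alpha$-universal vectors form a residual subset of $X$. For ordinary universality, that is for $\alpha_n=2^n$, one may replace \textup{(H)} by \textup{(H$'$)}, with $s=d$ in case \textup{(b)}.
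\end{theorem}

\begin{proof}
The Baire argument and the use of arithmetic progressions follow \cite{Mes}. Fix one of the sets $K$, a vector $v$ in a countable dense subset of $\D$, and a rational $\eps>0$. Let $h$ be $\rho^{-s}$ in case (a) and $\Nc(K,\cdot)$ in case (b), and take $\kappa$ from Lemma \ref{l:series}. Let $D$ and $N$ be given by (H), and $\tau\leq D$ by (CS2), for $v$ and $\eps$. Write $K$ as a finite union of non-empty compact sets $K'$ of diameter less than $D/\kappa$.

For each $K'$ and each $R\in\N$, let $O(K',R)$ be the set of $x\in X$ such that every $\lambda\in K'$ admits $n\geq R$ with
\[
\sum\big\{\alpha_k:\ 1\leq k\leq n,\ \|T_{\lambda,k}x-v\|<4\eps\big\}>\frac{A_n}{9N}.
\]
This set is open, by continuity of the family and compactness of $K'$. We have defined countably many such sets, and a vector lying in all of them is $\U_\alpha$-universal for every $\lambda\in\Lambda$. It remains to prove that $O(K',R)$ is dense.

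Let $u_0\in\D$ and $\eta>0$. Choose $N'\geq R$ so large that (CS2) applies to $v$ for $n\geq N'$, and so that
\begin{equation}\label{e:far}
\|T_{\lambda,m}u_0\|\leq\eps,\qquad\Big\|\sum_{n\in E}S_{\mu_n,n}v\Big\|\leq\eta
\end{equation}
for all $m\geq N'$, all finite $E\subset[N',\infty)$ and all $\lambda,\mu_n\in K'$. The first bound is (H) for $u_0$, with $E=\{0\}$ and $\mu_0=\lambda$. The second is (H) for $v$, with $m=0$.

Apply Theorem \ref{t:cover} to $K'$. For $k\leq n_j$ we have $A_{k-1}/A_k=1-1/L_k\leq\exp(-1/L_{n_j})$. So (i) gives
\[
\sum_{k\in J_j}\alpha_k\geq(1-e^{-1/8})A_{n_j}>A_{n_j}/9 .
\]
Hence some residue class modulo $N$ meets $J_j$ in a set $E_j$ with $\sum_{k\in E_j}\alpha_k>A_{n_j}/(9N)$. Pick $\mu_j\in K_j$ and define
\[
x=u_0+\sum_{j=1}^q\sum_{n\in E_j}S_{\mu_j,n}v .
\]
By \eqref{e:far}, $\|x-u_0\|\leq\eta$. Let $\lambda\in K_i$ and $m\in E_i$. Every $n\in E_j$ with $n\neq m$ satisfies $|n-m|\geq N$, and $(\mu_j,n)$ is $D$-compatible with $(\lambda,m)$. For $j\neq i$ this is (ii). For $j=i$, compatibility follows from (i), since $\tau\leq D$ and $F\geq1$. Therefore
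\[
\|T_{\lambda,m}x-v\|\leq\|T_{\lambda,m}u_0\|+\|T_{\lambda,m}S_{\mu_i,m}v-v\|+\Big\|\sum_j\sum_{n\in E_j\setminus\{m\}}T_{\lambda,m}S_{\mu_j,n}v\Big\|\leq3\eps .
\]
Thus $x\in O(K',R)$.

Suppose now that $\alpha_n=2^n$ and that (H$'$) holds instead of (H). We take $E_j=\{n_j\}$, which is allowed because $\alpha_n>A_n/2$. The constant $C_1$ of Theorem \ref{t:cover} is fixed before $N$ and $N'$, and
\[
\omega(N):=\sum_{r\geq1}\min\big(F(N)^{-\beta},(C_1/r)^{\beta/s}\big)\longrightarrow0\qquad(N\to\infty)
\]
by dominated convergence. The last inequality in (ii) gives
\[
\sum_{j\neq i}F(|n_j-n_i|)^{-\beta}\leq2\omega(N),\qquad\sum_jF(n_j)^{-\beta}\leq F(N')^{-\beta}+\omega(N').
\]
Also $T_{\lambda,m}u_0\to0$ uniformly on $K'$, by (H$'$). Taking first $N$ and then $N'$ large, we recover all the estimates used above.
\end{proof}

\begin{example}\label{ex:sets}
The bound $\Nc(K,\rho)\lesssim\rho^{-s}$ holds for every bounded set with $s=d$, for $1/s$-H\"older curves, for compact Ahlfors $s$-regular sets, and for sets of homogeneous box dimension at most $s$. Taking $F$ to be a power, Theorem \ref{t:main} therefore contains \cite[Theorem 2.1]{Costa}. Through (H$'$), it also contains \cite[Theorem 1.5]{BCM} and extends it to the limit exponent.

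The bound holds as well for every self-similar set $K$, overlaps allowed, with $s=\dim_{\Hm}K>0$. We recall Falconer's argument \cite{Fal}. For small $\rho$, each ball of radius $\rho$ centred in $K$ contains a similar copy of $K$, lying inside $K$, with ratio at least $c\rho$. Given $M$ disjoint such balls, the corresponding similarities generate a strongly separated self-similar subset of $K$. Its similarity dimension equals its Hausdorff dimension, which is at most $s$. Hence $M(c\rho)^s\leq1$.
\end{example}

\section{Non-existence results}\label{s:non}

Given a vector $u$ and an open set $U$, the next result is meant to be applied to the sets $\Lambda_n=\{\lambda:T_{\lambda,n}u\in U\}$. For ordinary hypercyclicity, part (a) is contained in \cite[Theorem 3.1]{BCM}. Part (b) is the argument used for multiples of an operator by Bayart and Grivaux \cite{BG}.

\begin{theorem}\label{t:non}
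Let $\alpha$ be a positive sequence with $A_n\to\infty$. Let $\Lambda_n\subset\R^d$ satisfy $\diam\Lambda_n\lesssim1/F(n)$, and put $R_\lambda=\{n:\lambda\in\Lambda_n\}$.
\begin{enumerate}[(a)]
\item If $\sum_n1/(L_nF(n)^s)<\infty$, then $\overline d_\alpha(R_\lambda)=0$ for $\Hm^s$-almost every $\lambda$.
\item If $F$ is unbounded, then $\underline d_\alpha(R_\lambda)=0$ for all but countably many $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume that the $\Lambda_n$ are closed. Let $Z$ be the Borel set on which $g=\sum_n\mathbf 1_{\Lambda_n}/L_n$ is infinite. Suppose that $\Hm^s(Z)>0$. Frostman's lemma \cite[Theorem 8.8]{Mat} gives a non-zero finite measure $\nu$, supported in $Z$, with $\nu(E)\lesssim(\diam E)^s$ for all Borel sets $E$. Then $\int g\,d\nu\lesssim\sum_n1/(L_nF(n)^s)<\infty$, a contradiction. For $\lambda\notin Z$, the series $\sum_{n\in R_\lambda}\alpha_n/A_n$ converges, and Kronecker's lemma yields $\overline d_\alpha(R_\lambda)=0$.

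(b) If $\lambda\neq\mu$, then $R_\lambda\cap R_\mu$ is finite. Lower density ignores finite sets and is superadditive on disjoint sets. So at most $k$ parameters satisfy $\underline d_\alpha(R_\lambda)\geq1/k$.
\end{proof}

The proof of (a) works with any measure $\nu$ such that $\sum\nu(\Lambda_n)/L_n<\infty$. In particular, the regularity conditions (I) and (III) imposed in \cite[Theorem 3.12]{CEMM} can be dropped.

\section{Weighted shifts and optimality}\label{s:shift}

Let $X=c_0$ or $\ell^p$, $1\leq p<\infty$, and let $I$ be an open interval. For $x\in I$, let $w(x)$ be a positive weight, with associated shift $B_{w(x)}e_n=w_n(x)e_{n-1}$, $B_{w(x)}e_0=0$. Put $f_n(x)=\sum_{k=1}^n\log w_k(x)$. We assume that $\sup_n|\log w_n(x)|$ is locally bounded on $I$ and that
\begin{equation}\label{e:lip}
|f_n(x)-f_n(y)|\asymp F(n)|x-y|\qquad(n\geq1,\ x,y\in I).
\end{equation}
The operators $T_\lambda=B_{w(\lambda(1))}\times\dots\times B_{w(\lambda(d))}$, $\lambda\in I^d$, then form a continuous family on $X^d$, which we equip with the maximum norm. Recall that $B_{w(x)}$ is \emph{mixing} when $f_n(x)\to\infty$, and \emph{chaotic} when $(e^{-f_n(x)})_n\in X$.

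\subsection{Exact thresholds}

\begin{theorem}\label{t:shift}
Let $\Lambda\subset I^d$ be a countable union of sets $K$ with $\Nc(K,\rho)\lesssim\rho^{-s}$, and suppose that $\Hm^s(\Lambda)>0$.
\begin{enumerate}[(a)]
\item If every $B_{w(x)}$ is mixing, then $(T_\lambda)_{\lambda\in\Lambda}$ has a common hypercyclic vector if and only if $\sum_nF(n)^{-s}=\infty$.
\item If every $B_{w(x)}$ is chaotic and $\alpha$ is regular, then it has a common $\U_\alpha$-hypercyclic vector if and only if $\sum_n1/(L_nF(n)^s)=\infty$. In particular, it has a common upper frequently hypercyclic vector if and only if $\sum_n1/(nF(n)^s)=\infty$.
\end{enumerate}
When the series diverges, the common vectors are residual, even if $\Hm^s(\Lambda)=0$.
\end{theorem}

On $\ell^p$, an upper frequently hypercyclic shift is necessarily chaotic \cite{BR}, so the hypothesis in (b) is the natural one.

\begin{proof}
\emph{Necessity.} For $u\in X^d$, put
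\begin{equation}\label{e:Ln}
\Lambda_n=\{\lambda\in\Lambda:\|T_\lambda^nu-(e_0,\dots,e_0)\|<1/2\}.
\end{equation}
If $\lambda\in\Lambda_n$, then $e^{f_n(\lambda(i))}|u_n(i)|\in(1/2,3/2)$ for every $i$. By \eqref{e:lip}, $\diam\Lambda_n\lesssim1/F(n)$, and Theorem \ref{t:non}(a) applies.

\emph{Sufficiency.} Taking closures and intersecting with cubes, we may assume that each $K$ is compact and contained in some $[a,b]^d\subset I^d$. Let $\D$ consist of the finitely supported vectors. In each factor, we use the right inverses $S_y^ne_l=e^{f_l(y)-f_{n+l}(y)}e_{n+l}$. It suffices to check the hypotheses of Theorem \ref{t:main} on a single vector $e_l$ in a single factor, with $D$ independent of $l$. We have $B_{w(x)}^mS_y^ne_l=0$ if $m>n+l$, and otherwise
\[
B_{w(x)}^mS_y^ne_l=\exp\big(f_{n+l}(x)-f_{n+l}(y)+f_l(y)-f_{n+l-m}(x)\big)e_{n+l-m}.
\]
The bounds on the weights and \eqref{e:lip} imply $F(n+1)\lesssim F(n)$. So for $m=n$ the exponent is $O_l(F(n)|x-y|)$, which gives (CS2).

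Now let $n=m+k$ with $k\geq1$, and let $x,y\in[a,b]$ satisfy $|x-y|\leq DF(k)/F(n)$. The exponent is at most $CDF(k)-f_k(x)+O_l(1)$, where $C$ is the upper constant in \eqref{e:lip}. Choose $a'<a$ and $b'>b$ in $I$. The function $f_k$ is continuous and injective, hence monotone. So \eqref{e:lip} gives $c>0$ such that
\[
f_k(x)\geq\min(f_k(a'),f_k(b'))+2cF(k)\qquad(x\in[a,b]).
\]
With $D=c/C$, the coefficient of $e_{k+l}$ is therefore at most a constant, depending on $l$, times
\[
\big(e^{-f_k(a')}+e^{-f_k(b')}\big)e^{-cF(k)} .
\]
Different values of $k$ give different basis vectors. Hence (H) holds if the shifts are chaotic. If they are mixing and $F$ is unbounded, then (H$'$) holds with any $\beta$. In both cases Theorem \ref{t:main}(a) applies.

There remains the mixing case with $F$ bounded. Given $v$ and $\eps$, cut $K$ into compact pieces $K'$ of diameter at most $\tau/\sup F$, and pick $\mu\in K'$. For $u_0\in\D$, the vectors $u_0+S_{\mu,n}v$ tend to $u_0$. For $n\gg1$, every $T_\lambda^n$ with $\lambda\in K'$ maps them to within $\eps$ of $v$, by (CS2). The same Baire argument concludes.
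\end{proof}

Applied to the sets \eqref{e:Ln}, Theorem \ref{t:non}(b) also shows that no uncountable $\Lambda$ carries a common frequently hypercyclic vector when $F$ is unbounded. For bounded $F$, an existence criterion is given in \cite[Theorem 4.2]{CEMM}.

\begin{example}
Let $F$ be unbounded with bounded increments, and let $I=(0,\infty)$.
\begin{enumerate}
\item Take $f_n(x)=xF(n)$. There is a common hypercyclic vector over $(0,\infty)^d$ if and only if $\sum F(n)^{-d}=\infty$. For instance, $F(n)\asymp(n\log n)^{1/d}$ is admissible when $d\geq2$.
\item Take $f_n(x)=n+xF(n)$ with $F(n)\asymp(\log n)^\beta$. There is a common upper frequently hypercyclic vector over $(0,\infty)^d$ if and only if $\beta\leq1/d$.
\item The family $e^xB\times e^yB$ has a common hypercyclic vector over every self-similar subset of $(0,\infty)^2$ of dimension one. This includes the totally disconnected four-corner Cantor set.
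\end{enumerate}
\end{example}

\subsection{Cantor dusts}

Fix $r\geq1$, $\theta\in(0,1/2)$ and non-empty sets $\Omega_j\subset\{0,1\}^r$, $j\geq1$. A \emph{homogeneous dust} $\Lambda$ is the image of $\{\sum_j\theta^j\omega_j:\omega_j\in\Omega_j\}$ under an injective affine map. Fixing the first $j$ digits splits $\Lambda$ into $P_j=\#\Omega_1\cdots\#\Omega_j$ \emph{cylinders}, with diameters $\lesssim\theta^j$ and mutual distances $\gtrsim\theta^j$. Since $P_{j+1}\leq2^rP_j$, we have $\Nc(\Lambda,\theta^j)\asymp P_j$.

Let $\nu$ be the probability measure giving mass $1/P_j$ to each of these cylinders. For fixed $C$ and any $\rho\leq1$, a suitable choice of $j\geq0$ gives the following property:
\begin{itemize}
\item[($*$)] $\Lambda$ splits into $\asymp\Nc(\Lambda,\rho)$ cylinders of equal measure, at mutual distances greater than $C\rho$.
\end{itemize}

\begin{theorem}\label{t:dust}
Let $f_n(x)=xF(n)$ on $(0,\infty)$, where $F$ is doubling, has bounded increments and satisfies $F(n)/\log n\to\infty$. Let $\alpha$ be regular and let $\Lambda\subset(0,\infty)^d$ be a homogeneous dust. Assume either that $F(n)=n$, or that $\lambda(1)+\dots+\lambda(d)$ is constant on $\Lambda$. Then $(T_\lambda)_{\lambda\in\Lambda}$ has a common $\U_\alpha$-hypercyclic vector if and only if
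\[
\sum_n\frac1{V_\Lambda(n)}=\infty .
\]
\end{theorem}

\begin{proof}
The shifts are chaotic, so (H) and (CS2) hold by the previous proof. Sufficiency follows from Theorem \ref{t:main}(b).

Suppose that the series converges. Fix $u\in X^d$ and define $\Lambda_m$ by \eqref{e:Ln}. Let $m<m'$, $\lambda\in\Lambda_m$ and $\mu\in\Lambda_{m'}$. Coordinate $m'-m$ of $T_\lambda^mu$ and coordinate $0$ of $T_\mu^{m'}u$ give
\[
e^{\lambda(i)(F(m')-F(m'-m))}|u_{m'}(i)|<\tfrac12<e^{\mu(i)F(m')}|u_{m'}(i)| .
\]
Since $\Lambda$ is bounded, we obtain the one-sided estimate
\begin{equation}\label{e:one}
\lambda(i)-\mu(i)\lesssim F(m'-m)/F(m')\qquad(1\leq i\leq d).
\end{equation}

Fix $n$ and put $E_n=\bigcup_{n<m\leq2n}\Lambda_m$. Let $m_1<\dots<m_q$ be the integers in $(n,2n]$ with $\Lambda_{m_t}\neq\varnothing$, and pick $\lambda_t\in\Lambda_{m_t}$. We claim that there are positive integers $g_t$ and a constant $C$, independent of $n$, such that
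\begin{equation}\label{e:gaps}
\sum_{t<q}g_t\leq Cn,\qquad|\lambda_{t+1}-\lambda_t|\leq C\frac{F(g_t)}{F(n)} .
\end{equation}
If the sum of the coordinates is constant on $\Lambda$, then \eqref{e:one} is two-sided and $g_t=m_{t+1}-m_t$ works. If $F(n)=n$, then \eqref{e:one} bounds the negative variation of each coordinate of $(\lambda_t)$ by a constant. The total variation is then bounded too, and $g_t=1+\lfloor n|\lambda_{t+1}-\lambda_t|\rfloor$ works. Enlarging $C$, we also have $\diam\Lambda_m\leq C/F(n)$ for $m>n$.

For $1\leq k\leq n$, apply ($*$) with $\rho=F(k)/F(n)$, and let $p_k$ be the number of cylinders. Each $\Lambda_{m_t}$ lies in a single cylinder, so the points $\lambda_t$ visit at least $\nu(E_n)p_k$ cylinders. By \eqref{e:gaps}, every change of cylinder forces $g_t>k$. Summing over $k$, we find
\[
\sum_{k=1}^n\big(\nu(E_n)p_k-1\big)\leq\sum_{t<q}g_t\leq Cn,
\qquad\text{so}\qquad
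\nu(E_n)\lesssim\frac n{\sum_{k\leq n}\Nc(\Lambda,F(k)/F(n))}.
\]

Next, put $\varphi_n=\sum_{n<m\leq2n}\mathbf 1_{\Lambda_m}/L_m$, which vanishes outside $E_n$. By ($*$), we have $\nu(\Lambda_m)\lesssim1/\Nc(\Lambda,1/F(n))$ for $m>n$. Hence
\[
\int\varphi_n\,d\nu\lesssim\frac n{L_n\Nc(\Lambda,1/F(n))}.
\]
Markov's inequality and the bound on $\nu(E_n)$ together give $\nu(\varphi_n\geq\delta)\lesssim n/V_\Lambda(n)$ for each fixed $\delta>0$. By condensation and the Borel--Cantelli lemma, $\varphi_{2^j}(\lambda)\to0$ for $\nu$-almost every $\lambda$.

Fix such a $\lambda$, and let $2^J<n\leq2^{J+1}$. Using $\alpha_m=A_m/L_m$ and $A_{2k}\geq2A_k$, we get
\[
\frac1{A_n}\sum_{m\leq n}\alpha_m\mathbf 1_{\Lambda_m}(\lambda)\leq\frac{\alpha_1}{A_n}+\sum_{j\leq J}2^{j+1-J}\varphi_{2^j}(\lambda)\longrightarrow0 .
\]
So $u$ is not $\U_\alpha$-hypercyclic for $T_\lambda$.
\end{proof}

\begin{example}
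For $F(n)=n$ and $\alpha_n=1$, we have $V_K(n)\asymp n\,\Nc(K,1/n)$. So the family $(e^xB)_{x\in K}$, with $K\subset(0,\infty)$ compact, has a common upper frequently hypercyclic vector whenever $\sum_j1/\Nc(K,2^{-j})=\infty$. For homogeneous dusts this condition is also necessary. It refines the non-existence result for the ternary Cantor set in \cite{CEMM}.
\end{example}

We can now answer Question \ref{q3}.

\begin{corollary}\label{c:counter}
Let $s\geq1$ and $f_n(x)=xn^{1/s}$, so that $\sum F(n)^{-s}=\infty$. For some $d$, with $d=2$ if $s=1$, there are compact sets $\Lambda',\Lambda''\subset(0,\infty)^d$ with
\[
\dim_{\Hm}\Lambda'=0\qquad\text{and}\qquad0<\Hm^s(\Lambda'')<\infty,
\]
neither of which carries a common hypercyclic vector.
\end{corollary}

\begin{proof}
Take $\theta=1/3$ and $r$ with $2^r>3^s$. If $s=1$, take $r=2$ and place the dust in $(0,\infty)^2$. Otherwise, place it in $(0,\infty)^{r+1}$, inside a hyperplane on which the sum of the coordinates is constant.

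Put $x_j=P_j3^{-sj}$. We group the terms of $V_\Lambda(n)$ according to the size of $(k/n)^{1/s}$. For $\alpha_n=2^n$ and $3^{sl}\leq n<3^{s(l+1)}$, this gives $V_\Lambda(n)\asymp n\sum_{j\leq l}x_j$. By Theorem \ref{t:dust}, a common hypercyclic vector exists if and only if
\begin{equation}\label{e:dustseries}
\sum_l\frac1{x_0+\dots+x_l}=\infty .
\end{equation}

Each $\Omega_j$ will be either $\{0\}$ or $\{0,1\}^r$; in the second case we say that we \emph{branch} at $j$. Choose an integer $R\geq2$ with $c:=2^{r(1-1/R)}3^{-s}>1$, and put $j_1=2$ and $j_{i+1}=Rj_i^2$. We branch at every $j\in(j_i^2,j_{i+1}]$, for all $i$. Then $x_{j_i}\geq c^{j_i}$ for $i\geq2$. Hence $x_0+\dots+x_l\geq c^{\sqrt{l/R}}$ for $l\geq j_2$, and the series in \eqref{e:dustseries} converges.

For $\Lambda'$, we branch nowhere else. Then $P_{j_i^2}\leq2^{rj_i}$, so $\dim_{\Hm}\Lambda'=0$.

For $\Lambda''$, we also branch at every $j$ with $x_{j-1}<3^s$. Then $x_j\geq1$ for all $j$, so $\nu(E)\lesssim(\diam E)^s$ and $\Hm^s(\Lambda'')>0$. Moreover $\liminf x_j\leq3^s$. Indeed, otherwise there would be no branching in $(j_i,j_i^2]$ for large $i$, which would force $x_{j_i^2}\to0$. Covering by cylinders now gives $\Hm^s(\Lambda'')<\infty$.
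\end{proof}

\section{Concluding remarks and open problems}\label{s:end}

\subsection{Arbitrary compact sets}

Theorem \ref{t:shift} determines the critical growth of $F$ for cubes, for Ahlfors regular sets and for self-similar sets of positive Hausdorff measure in their dimension. Corollary \ref{c:counter} shows that its covering hypothesis cannot be replaced by $\Hm^s(\Lambda)<\infty$. For an arbitrary compact set, Theorem \ref{t:main}(b) gives only a sufficient condition, which we have shown to be necessary for the dusts of Theorem \ref{t:dust}. Both of our non-existence proofs rely on a measure, which suggests the following problem.

\begin{question}
Suppose that a family of products of shifts satisfying \eqref{e:lip} has no common hypercyclic vector over a compact set $\Lambda$. Must $\Lambda$ carry a probability measure $\nu$ such that each vector is hypercyclic for $T_\lambda$ only on a $\nu$-null set of parameters?
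\end{question}

\subsection{The hypotheses of the criterion}

As in \cite{BCM,Costa}, condition (H) concerns nearby parameters. The one-dimensional criteria of \cite{CS,CEMM,Mes} use ordered parameters instead, so they are not formally special cases of Theorem \ref{t:main}. Also, our existence proof needs $L_n\leq n$, which excludes the logarithmic density $\alpha_n=1/n$, whereas Theorem \ref{t:non} has no such restriction.

\begin{question}
For which non-regular sequences $\alpha$ does Theorem \ref{t:main}(a) remain true?
\end{question}

\end{document}
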